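\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bo}{\boldsymbol{o}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\E}[1]{\mathbb E\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb P\left[#1\right]}
\newcommand{\Ms}{\mathcal M_*}
\newcommand{\Mss}{\mathcal M_{**}}
\newcommand{\Msss}{\mathcal M_{***}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Direct Proof of the Amenability Theorem for Unimodular Random Measured Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
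In this work, we give a short proof of Khezeli's theorem that the definitions of amenability by local means, approximate means, hyperfiniteness and F{\o}lner conditions agree for unimodular random measured metric spaces. The original proof goes through Palm theory and balancing transport kernels to the Connes--Feldman--Weiss theorem. We use none of these. Partitions are sampled from almost invariant densities with a single Poisson process, and the converse implications come from one application of the Hahn--Banach theorem. The construction of local means uses a medial limit, and we show that no proof of that implication can avoid an extra set-theoretic assumption.
\end{abstract}

\section{Introduction}

\textit{Amenability} can be expressed analytically, as the possibility of averaging over a space without preferring any of its points, or combinatorially, as the possibility of cutting the space into finite pieces with small boundaries. For \textit{unimodular random rooted measured metric spaces} (unimodular rmm spaces), Khezeli~\cite{Kh} gave seven definitions of these two kinds. His \textit{amenability theorem}, stated in Subsection~5.6 of~\cite{Kh} and proved at the end of that paper, says that they are equivalent. The purpose of this work is to simplify its proof.

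Subsection~\ref{intro:lit} recalls the earlier results. The new proof and the origins of its ideas are described afterwards.

\subsection{Amenability and Hyperfiniteness in the Literature}
\label{intro:lit}

For countable measured equivalence relations, amenability is equivalent to hyperfiniteness by the theorem of Connes, Feldman and Weiss~\cite{CFW}. Further equivalent conditions are given in~\cite{Ka}, the version for unimodular graphs is in Section~8 of~\cite{AL}, and a short proof of the countable case is given by Marks~\cite{Ma}.

The proof in~\cite{Kh}, which is the only one we know for rmm spaces, is a reduction to the countable case. One sets aside the case of finite mass, removes the atoms by taking a product with an interval, and adds a marked Poisson process. The Palm theory developed in that paper then provides an invariant measure for a countable equivalence relation. Partitions are transferred by Voronoi cells. Means are transferred by a balancing transport kernel, whose existence rests on a stable allocation algorithm and on ergodic decomposition. The conclusion comes from Theorem~1 of~\cite{Ka}, which contains the Connes--Feldman--Weiss theorem. Using~\cite{Ma} shortens this last step, but leaves the reduction in place.

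\subsection{A Proof Without Discretization}

We work on the given space throughout, and we do not distinguish cases according to atoms, automorphisms, total mass or ergodicity. All seven conditions are compared with one Reiter-type condition~\eqref{R}, which asks for probability densities $\lambda(x,\cdot)$ that change little with $x$ on average. There are two steps.

If~\eqref{R} holds, we throw Poisson points in time and let each $x$ choose the first one that falls under the graph of its density. Points with the same choice form a cell. A whole ball is likely to make the same choice, and the cells have finite mass by Markov's inequality (Section~\ref{sec:construction}). This coupling of densities goes back to Broder~\cite{Br} and to Kleinberg and Tardos~\cite{KT}; the Poisson form used here is Coupling~I of Angel and Spinka~\cite{AS}. The closest earlier work is Section~2 of Elek and Tim\'ar~\cite{ET}, where a finite form of the coupling turns Reiter functions on bounded-degree Borel graphs into partitions.

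If~\eqref{R} fails, the Hahn--Banach theorem provides, for each point $z$, a flow that spreads out from $z$. A partition or a local mean allows one to average over $z$, and the averaged flow violates the mass transport principle (Section~\ref{sec:flows}). This is a form of Day's convexity argument~\cite{Day}. Flows as witnesses of non-amenability appear in~\cite{BW} and, in homological language for group actions, in~\cite{BNNW}.

In both steps, we deal with the continuum by smoothing with a continuous kernel. This device is classical for locally compact groups~\cite{Gr}; see also Lemma~3.2 of~\cite{Kr} for groupoids. Two elementary observations are taken from~\cite{Kh} and reproved: the identity~\eqref{eq:boundary} and the nesting of partitions by intersection. The contribution of this work is to combine these ideas so that the reduction and the countable theorem both become unnecessary.

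\subsection{Measurability of Local Means}

One implication needs a qualification that is not made in~\cite{Kh}. A local mean is a generalized limit of approximate means, and its values are required to be measurable. The standard tool for this is Mokobodzki's \textit{medial limit} (see e.g.,~\cite{Ke}), which exists under the continuum hypothesis. We use it for this implication only. The need for an axiom is a feature of the statement: Section~\ref{sec:medial} shows that the implication is false in a model of ZFC. That section also gives a variant of the definition for which the whole theorem holds in ZFC. It is not needed for the proof of the theorem.

\section{Amenability of Unimodular rmm Spaces}

In this section, we recall the definitions of~\cite{Kh} and state the theorem.

\subsection{Notation}

An \textbf{rmm space} $(X,o,\mu)$ consists of a metric space $X$ whose closed balls are compact, a root $o\in X$, and a Borel measure $\mu$ that is finite on bounded sets. We always assume $\mu\neq 0$, since otherwise there are no means. The support of $\mu$ is denoted by $S$ and open balls by $B_r(x)$. Integrals without a domain are over $X$, and $\|\cdot\|_1$ is the norm of $L^1(X,\mu)$.

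Let $\Ms$, $\Mss$ and $\Msss$ be the sets of isomorphism classes of such spaces with one, two and three roots. For functions on these sets, we omit $X$ and $\mu$ from the arguments. For a function $g$ on $\Mss$, let
\[
g^+(x):=\int g(x,y)\,d\mu(y),\qquad g^-(x):=\int g(y,x)\,d\mu(y).
\]
We need only the basic properties of the Gromov--Hausdorff--Prokhorov topology~\cite{KhGHP,KhFr}, for any finite number of roots. The spaces of classes are Polish. Permuting roots, forgetting a root and taking the distance between two roots are continuous operations. For fixed $(X,\mu)$, the class depends continuously on the roots. Integrating a Borel function over one root gives a Borel function.

\subsection{Unimodularity}

A random element $[\bX,\bo,\bmu]$ of $\Ms$ is \textbf{unimodular} if it satisfies the \textbf{mass transport principle (MTP)}: $\E{g^+(\bo)}=\E{g^-(\bo)}$ for every Borel function $g\geq 0$ on $\Mss$. Equivalently, the measure $\nu$ on $\Mss$ given by $\int g\,d\nu:=\E{g^+(\bo)}$ is invariant under swapping the roots. So the MTP extends to functions that are measurable for the completion of $\nu$, and to $\nu$-integrable functions of either sign. In particular,
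\begin{equation}
\label{eq:antisym}
\E{a^+(\bo)}=0\quad\text{if $a$ is $\nu$-integrable and $a(x,y)=-a(y,x)$.}
\end{equation}
Sending unit mass to the points at which a given Borel property fails shows that
\begin{equation}
\label{eq:root}
\text{it holds at $\bo$ a.s.}\iff\text{a.s., it holds at $\bmu$-a.e.\ point.}
\end{equation}
For instance, $\bo\in S$ a.s.

Extra randomness is described by an additional structure $\Phi$ on $\bX$ in the sense of~\cite{KhFr}, such as a marked measure or a sequence of them, for which the decorated spaces form a Polish space. It is \textbf{equivariant} if the MTP remains true for functions that depend on $\Phi$ as well. This is the case if $\Phi$ is sampled from a law that depends on $(X,\mu)$ in a measurable and isomorphism-invariant way, as one sees by integrating over $\Phi$ first. The structure that we construct is of this special kind, while from a given structure we use only the MTP. Hence the equivalence of the two notions, which is established in~\cite{Kh}, is not needed.

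\subsection{The Definitions of Amenability}

From now on, $[\bX,\bo,\bmu]$ is unimodular.

\begin{definition}[Means]
\label{def:means}
A \textbf{local mean} assigns to each $(X,o,\mu)$ in some class a positive linear functional $m$ on $L^\infty(X,\mu)$ with $m(1)=1$, in such a way that:
\begin{enumerate}[(i)]
\item the assignment is isomorphism-invariant and the class has probability one;
\item neither $m$ nor membership in the class depends on the root;
\item for each bounded Borel function $f$ on $\Mss$, the value $m(f(o,\cdot))$ is a measurable function of $[X,o,\mu]$.\footnote{Measurability refers to the completion of the law of $[\bX,\bo,\bmu]$. Borel measurability would be too much to ask already for countable equivalence relations~\cite{KM}.}
\end{enumerate}
An \textbf{approximate mean} is a sequence of Borel functions $\lambda_n:\Mss\to[0,\infty)$ such that a.s., for all $y\in\bX$, one has $\lambda_n^+(y)=1$ and $\|\lambda_n(\bo,\cdot)-\lambda_n(y,\cdot)\|_1\to 0$.
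\end{definition}

\begin{definition}[Partitions]
An \textbf{equivariant partition} $\Pi$ is a partition of $X$ that is an isomorphism-invariant function of $(X,\mu,\Phi)$, for some equivariant $\Phi$, such that the relation $y\in\Pi(x)$ is Borel. Here, $\Pi(x)$ is the cell of $x$. It is \textbf{finite} if all cells have finite mass. A sequence $(\Pi_n)_n$ of such partitions, with a common $\Phi$, is \textbf{nested} if $\Pi_n(x)\subseteq\Pi_{n+1}(x)$ for all $x$ and $n$.
\end{definition}

Let $\partial_rA:=\{y\in A:B_r(y)\not\subseteq A\}$ and
\[
\beta_r(\Pi):=\frac{\bmu(\partial_r\Pi(\bo))}{\bmu(\Pi(\bo))},
\]
where $0/0$ is read as $1$ (one may instead forbid this case; see Remark~\ref{rem:positive}). The condition $B_r(y)\not\subseteq\Pi(y)$ is a projection of a Borel condition, so it is universally measurable. The seven definitions of amenability are the following.

\begin{description}
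\item[(LM)] A local mean exists.
\item[(AM)] An approximate mean exists.
\item[(HF1)] Some nested sequence of finite equivariant partitions satisfies $\bigcup_n\Pi_n(\bo)=\bX$ a.s.
\item[(HF2)] Some such sequence satisfies $\Prob{\exists n:B_r(\bo)\subseteq\Pi_n(\bo)}=1$ for all $r>0$.
\item[(HF3)] For all $r,\epsilon>0$, some finite equivariant partition satisfies $\Prob{B_r(\bo)\not\subseteq\Pi(\bo)}<\epsilon$.
\item[(FO1)] For all $r,\epsilon>0$, some finite equivariant partition satisfies $\E{\beta_r(\Pi)}<\epsilon$.
\item[(FO2)] Some nested sequence of finite equivariant partitions satisfies $\beta_r(\Pi_n)\to0$ a.s.\ for all $r>0$.
\end{description}

A \textbf{medial limit} is a positive linear functional $L$ on $\ell^\infty$ that extends the usual limit and is universally measurable on $[-1,1]^{\mathbb N}$. By Mokobodzki's theorem~\cite{Me}, one exists under the continuum hypothesis.

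\begin{theorem}[Amenability]
\label{thm:main}
For every unimodular rmm space, the seven conditions above are equivalent. More precisely, the last six are equivalent and follow from \textup{(LM)} in ZFC, and a medial limit yields \textup{(LM)} from them.
\end{theorem}

The proof is assembled in Subsection~\ref{subsec:proof}.

\section{A Reiter Condition and Basic Implications}

We fix two Borel functions on $\Mss$. The first is a weight:
\[
w(x,y):=\sum_{n\geq1}\frac{2^{-n}\,1_{\{d(x,y)<n\}}}{1+\mu(B_n(x))+\mu(B_n(y))}.
\]
It is symmetric, $0<w\leq1$, $w^+\leq1$, and $w(o,\cdot)$ is bounded away from zero on bounded sets. The second is a smoothing kernel:
\[
p(x,y):=\frac{q(x,y)}{q^+(x)},\quad\text{where } q(x,y):=\max\{0,\,1+d(x,S)-d(x,y)\}.
\]
On each space, $q^+$ is positive and continuous. So $p$ is continuous on $X\times X$ and $p^+=1$. On $B_r(o)\times X$, the function $p$ is bounded and has bounded support. Hence there is a finite $C_r=C_r(X,o,\mu)$ such that
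\begin{equation}
\label{eq:dominate}
p(x,y)\leq C_r\,w(o,y),\qquad\forall x\in B_r(o),\ \forall y\in X.
\end{equation}

\begin{definition}
A \textbf{density} is a Borel function $\lambda:\Mss\to[0,\infty)$ with $\lambda^+=1$ everywhere. Its \textbf{variation} is
\[
J(\lambda):=\E{\int w(\bo,y)\,\|\lambda(\bo,\cdot)-\lambda(y,\cdot)\|_1\,d\bmu(y)}\leq2.
\]
\end{definition}

The Reiter condition is
\begin{equation}
\tag{R}\label{R}
\inf\{J(\lambda):\lambda\text{ is a density}\}=0.
\end{equation}

\begin{lemma}
\label{lem:basic}
One has \textup{(AM)} $\Rightarrow$ \eqref{R}, \textup{(HF2)} $\Rightarrow$ \textup{(HF1)}, and \textup{(HF2)} $\Rightarrow$ \textup{(FO2)} $\Rightarrow$ \textup{(FO1)} $\Rightarrow$ \textup{(HF3)}.
\end{lemma}

\begin{proof}
Given an approximate mean, replace $\lambda_n(x,\cdot)$ by $p(x,\cdot)$ whenever $\lambda_n^+(x)\neq1$. This gives densities, and $J(\lambda_n)\to0$ by dominated convergence. The implication (HF2) $\Rightarrow$ (HF1) is immediate.

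For the rest, we claim that every finite equivariant partition satisfies
\begin{equation}
\label{eq:boundary}
\E{\beta_r(\Pi)}=\Prob{B_r(\bo)\not\subseteq\Pi(\bo)}.
\end{equation}
The contributions of the event $\bmu(\Pi(\bo))>0$ to the two sides agree by the MTP for $g(x,y):=1_{\{y\in\partial_r\Pi(x)\}}/\mu(\Pi(x))$, with $g:=0$ on null cells. Outside this event, $\beta_r(\Pi)=1$, and $B_r(\bo)\not\subseteq\Pi(\bo)$ a.s.\ because $\bo\in S$. This proves~\eqref{eq:boundary}, and so (FO1) $\Rightarrow$ (HF3).

Under (HF2), \eqref{eq:boundary} gives a subsequence with $\E{\beta_k(\Pi_{n_k})}\leq2^{-k}$. Then $\beta_k(\Pi_{n_k})\to0$ a.s., and (FO2) follows since $\beta_r$ is nondecreasing in $r$. Finally, (FO2) $\Rightarrow$ (FO1) by bounded convergence.
\end{proof}

\section{Construction of Partitions and Means}
\label{sec:construction}

In this section, we derive the definitions of amenability from~\eqref{R}.

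\subsection{Partitions by Poisson Sampling}

\begin{proposition}
\label{prop:sampling}
Condition~\eqref{R} implies \textup{(AM)} and \textup{(HF2)}.
\end{proposition}

\begin{proof}
\textbf{Smoothing.} Choose densities with $\sum_nJ(\lambda_n)<\infty$ and let
\begin{align*}
\kappa_n(x,z)&:=\int p(x,y)\lambda_n(y,z)\,d\mu(y),\\
e_n(z)&:=\int w(o,y)\,|\lambda_n(y,z)-\lambda_n(o,z)|\,d\mu(y).
\end{align*}
One has $\kappa_n^+=1$, so $\kappa_n$ is a density once its infinite values are replaced by $0$. Since $\E{\|e_n\|_1}=J(\lambda_n)$, one has $\sum_n\|e_n\|_1<\infty$ a.s. By~\eqref{eq:dominate} and $p^+=1$,
\begin{equation}
\label{eq:envelope}
|\kappa_n(x,z)-\lambda_n(o,z)|\leq C_r\,e_n(z),\qquad\forall x\in B_r(o),\ \forall z\in X.
\end{equation}
(Where a value was replaced, $e_n(z)=\infty$.) So $\|\kappa_n(x,\cdot)-\kappa_n(o,\cdot)\|_1\leq2C_r\|e_n\|_1$ for all $x\in B_r(o)$, and $(\kappa_n)_n$ is an approximate mean.

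\textbf{The partitions.} Given $(X,\mu)$, let $\Phi$ be a Poisson process on $X\times[0,\infty)^2$ with intensity measure $\mu\otimes\mathrm{Leb}\otimes\mathrm{Leb}$. Its law does not involve the root, so it is equivariant. For a point $(z,s,t)$ of $\Phi$, think of $s$ as a height and of $t$ as a time. Fix $n$, and call this point \textit{eligible for $x$} if
\[
0<s<\kappa_n(x,z)\quad\text{and}\quad\kappa_n^-(z)<\infty.
\]
Let $x$ \textit{choose} the eligible point that is strictly earlier than all other points eligible for $x$, if there is one. Let $Q_n$ be the partition of $X$ according to the chosen point, where each $x$ without a choice forms a singleton. The relation $y\in Q_n(x)$ is expressed by counting points of $\Phi$ in Borel sets, so it is Borel. By Markov's inequality, the cell that chooses $(z,s,t)$ has mass at most
\[
\mu(\{x:\kappa_n(x,z)>s\})\leq\kappa_n^-(z)/s<\infty.
\]
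So $Q_n$ is a finite equivariant partition.

\textbf{Balls are rarely cut.} By the MTP, $\E{\kappa_n^-(\bo)}=1$. Hence, by~\eqref{eq:root}, the requirement $\kappa_n^-(z)<\infty$ a.s.\ excludes no point of $\Phi$. Fix $r\in\mathbb N$ and a realization $(X,o,\mu)$ for which this holds for all $n$ and $\sum_n\|e_n\|_1<\infty$. Let
\[
A^{\pm}:=\{(z,s):0<s<\lambda_n(o,z)\pm C_re_n(z)\}.
\]
Under $\mu\otimes\mathrm{Leb}$, the set $A^+$ has finite measure at least $1$, and $A^+\setminus A^-$ has measure at most $2C_r\|e_n\|_1$. Consider the earliest point $(z,s,t)$ of $\Phi$ with $(z,s)\in A^+$. The pair $(z,s)$ is uniformly distributed in $A^+$. If it lies in $A^-$, then by~\eqref{eq:envelope}, this point is chosen by every $x\in B_r(o)$. Therefore, given the realization,
\[
\Prob{B_r(o)\not\subseteq Q_n(o)}\leq2C_r\|e_n\|_1.
\]
By the Borel--Cantelli lemma, a.s.\ $B_r(o)\subseteq Q_n(o)$ for all large $n$. So the nested finite partitions $\Pi_n(x):=\bigcap_{k\geq n}Q_k(x)$ satisfy (HF2).
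\end{proof}

\begin{remark}
\label{rem:positive}
For these partitions, $\bmu(\Pi_n(\bo))>0$ a.s., so the theorem is unchanged if $0/0$ is forbidden in (FO1) and (FO2). Indeed, by continuity of $p$, there are a compact set $K$ and numbers $\eta_r\to0$ (as $r\to0$) such that $|\kappa_k(x,z)-\kappa_k(o,z)|\leq\eta_r\int_K\lambda_k(y,z)\,d\mu(y)$ for $x\in B_r(o)$ and $r\leq1$. The above argument then bounds the probability of $B_r(o)\not\subseteq Q_k(o)$ by $2\eta_r\mu(K)$. So a.s., each $Q_k(o)$ is a neighborhood of $o$, and all but finitely many contain $B_1(o)$. Thus $\Pi_n(\bo)$ is a neighborhood of $\bo\in S$.
\end{remark}

\subsection{Local Means}

\begin{lemma}
\label{lem:medial}
If a medial limit $L$ exists, then \textup{(AM)} implies \textup{(LM)}.
\end{lemma}

\begin{proof}
Consider the class of spaces on which $\lambda_n^+=1$ for all $n$ and $\|\lambda_n(x,\cdot)-\lambda_n(y,\cdot)\|_1\to0$ for all $x,y$. It has probability one. On this class, let
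\[
m(f):=L\Big(\Big(\int\lambda_n(o,z)f(z)\,d\mu(z)\Big)_n\Big).
\]
This is an isomorphism-invariant positive linear functional with $m(1)=1$. It does not depend on $o$, since $L$ vanishes on sequences that tend to zero. Property~(iii) holds because a universally measurable function of a Borel map is universally measurable.
\end{proof}

\section{Flows as Obstructions to Amenability}
\label{sec:flows}

In this section, we show that the failure of~\eqref{R} is witnessed by flows, and that these flows exclude both hyperfiniteness and local means.

\subsection{Existence of Flows}

\begin{lemma}[Flows]
\label{lem:flow}
If~\eqref{R} fails, then there is a Borel function $\theta$ on $\Msss$ with
\[
\theta(x,y,z)=-\theta(y,x,z),\qquad|\theta(x,y,z)|\leq w(x,y),\qquad\E{b(\bo)}>0,
\]
where $G(x,z):=\int\theta(x,y,z)\,d\mu(y)$ and $b(x):=\essinf_zG(x,z)$.
\end{lemma}

Here, $\theta(\cdot,\cdot,z)$ is a flow and $G(\cdot,z)$ is its divergence. The example to keep in mind is the 3-regular tree, with equal flow along every edge in the direction away from $z$. Note that $|b|\leq w^+\leq1$. Also, $b$ is Borel, since $b(x)<t$ means $\mu(\{z:G(x,z)<t\})>0$.

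\begin{proof}
Let $2c:=\inf J>0$. Define a measure $\nu_3$ on $\Msss$ by
\[
\int F\,d\nu_3:=\E{\iint F(\bo,y,z)\,d\bmu(y)\,d\bmu(z)}.
\]
It is $\sigma$-finite, since $w(x,y)w(x,z)$ is positive and integrable. As $\lambda$ ranges over the densities, the functions $w(x,y)(\lambda(x,z)-\lambda(y,z))$ form a convex subset of $L^1(\nu_3)$, and their norms are $J(\lambda)\geq2c$. The Hahn--Banach theorem separates this set from the open ball of radius $2c$. So there is a Borel function $F$ with $|F|\leq1$ such that, for every density $\lambda$,
\[
\E{\iint w(\bo,y)F(\bo,y,z)\big(\lambda(\bo,z)-\lambda(y,z)\big)\,d\bmu(y)\,d\bmu(z)}\geq2c.
\]
Let $\theta(x,y,z):=\frac12w(x,y)(F(x,y,z)-F(y,x,z))$. In the term containing $\lambda(y,z)$, swap $\bo$ and $y$ by the MTP. The inequality becomes
\[
\E{\int\lambda(\bo,z)G(\bo,z)\,d\bmu(z)}\geq c.
\]
Now take $\lambda(x,\cdot)$ proportional to $w(x,\cdot)1_{\{G(x,\cdot)<b(x)+c/2\}}$, whose integral is positive and finite. This gives $\E{b(\bo)}\geq c/2$.
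\end{proof}

\subsection{Averaging Over a Cell}

\begin{proposition}
\label{prop:HF}
Each of \textup{(HF1)} and \textup{(HF3)} implies~\eqref{R}.
\end{proposition}

\begin{proof}
Assume that~\eqref{R} fails and take $\theta$ from Lemma~\ref{lem:flow}. Let $\Pi$ be a finite equivariant partition. If $x$ and $y$ lie in the same cell and this cell has positive mass, let $a(x,y)$ be the $\mu$-average of $\theta(x,y,\cdot)$ over the cell. Otherwise, let $a(x,y):=0$. Then $a$ is antisymmetric and $|a|\leq w$. Averaging the inequality $b(o)\leq G(o,\cdot)$ over $\Pi(o)$ gives
\[
b(o)\leq a^+(o)+\int_{X\setminus\Pi(o)}w(o,y)\,d\mu(y).
\]
This also holds if $\mu(\Pi(o))=0$, when it reads $b(o)\leq w^+(o)$. So, by~\eqref{eq:antisym},
\[
0<\E{b(\bo)}\leq\E{\int_{\bX\setminus\Pi(\bo)}w(\bo,y)\,d\bmu(y)}.
\]
Under (HF1), the right side tends to zero along $(\Pi_n)_n$ by dominated convergence. Under (HF3), it can be made less than $\epsilon+\mathbb E[\int_{\bX\setminus B_r(\bo)}w(\bo,y)\,d\bmu(y)]$, which is arbitrarily small. In both cases, this is a contradiction.
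\end{proof}

\subsection{Averaging by a Local Mean}

\begin{proposition}
\label{prop:LM}
Condition \textup{(LM)} implies~\eqref{R}.
\end{proposition}

The argument is the same, with the mean in place of the average over a cell. Since a mean need not commute with integrals, we smooth the flow first.

\begin{proof}
Assume that~\eqref{R} fails, take $\theta$ from Lemma~\ref{lem:flow}, and let
\begin{align*}
\psi(u,v,z)&:=\iint p(x,u)\,p(y,v)\,\theta(x,y,z)\,d\mu(x)\,d\mu(y),\\
a(u,v)&:=m(\psi(u,v,\cdot)),
\end{align*}
with $a:=0$ where $m$ is undefined. For $x\in S$, one has $p(x,u)=0$ unless $d(x,u)<1$. So $u\mapsto p(\cdot,u)$ is a continuous map from $X$ to $L^1(X,\mu)$, and in particular, $\psi(u,v,\cdot)$ is bounded. By~(i) and~(ii) of Definition~\ref{def:means}, $a$ is a well-defined antisymmetric function on $\Mss$.

Fix $(X,o,\mu)$ on which $m$ is defined. Since $|\theta|\leq1$, the map $v\mapsto\psi(o,v,\cdot)$ is continuous for the supremum norm. Also, $p^+=1$ and $w^+\leq1$ give
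\begin{equation}
\label{eq:psibound}
\int\sup_z|\psi(o,v,z)|\,d\mu(v)\leq p^-(o).
\end{equation}
So $a(o,\cdot)$ is continuous, and $v\mapsto\psi(o,v,\cdot)$ is Bochner integrable in the Banach space of bounded Borel functions on $X$. Bounded linear functionals commute with Bochner integrals. Hence, for every Borel set $A\subseteq X$,
\begin{equation}
\label{eq:commute}
\int_Aa(o,v)\,d\mu(v)=m\Big(\int_A\psi(o,v,\cdot)\,d\mu(v)\Big).
\end{equation}
For $A=X$, the argument of $m$ is the function $\int p(x,o)G(x,\cdot)\,d\mu(x)$. By Fubini's theorem, it is at least $\int p(x,o)b(x)\,d\mu(x)$ almost everywhere. So, by positivity of $m$ and the MTP,
\[
\E{a^+(\bo)}\geq\E{\int p(x,\bo)b(x)\,d\bmu(x)}=\E{b(\bo)}>0.
\]
On the other hand, \eqref{eq:psibound} gives $\int|a|\,d\nu\leq\E{p^-(\bo)}=1$. This contradicts~\eqref{eq:antisym}, provided that $a$ is $\nu$-measurable.

It remains to check this, because~(iii) concerns functions of two points and $\psi$ has three. Fix a metric on $\Mss$ and a countable base $(U_j)_j$ such that the distance between the roots is bounded on each $U_j$. The set $A_j:=\{v:[X,o,v,\mu]\in U_j\}$ is open and bounded. Let $\alpha_j$ be the $\mu$-average of $a(o,\cdot)$ over $A_j$, or $0$ if $A_j$ is null. By~\eqref{eq:commute} and by~(iii) for the bounded Borel function
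\begin{equation}
\label{eq:tests}
f_j(o,z):=\frac1{1+p^-(o)}\int_{A_j}\psi(o,v,z)\,d\mu(v),
\end{equation}
$\alpha_j$ is a measurable function of $[X,o,\mu]$. Given $\xi=[X,o,v,\mu]$, let $j(n)$ be the first $j$ such that $\xi\in U_j$ and $\mathrm{diam}(U_j)<1/n$. This is a Borel function of $\xi$. So it suffices to show that $\alpha_{j(n)}\to a(o,v)$ whenever $v\in S$, which is the case $\nu$-a.e.

Each $A_{j(n)}$ is then a neighborhood of $v$ and has positive mass. Take arbitrary points $v_n\in A_{j(n)}$. Since $[X,o,v_n,\mu]\to\xi$, the sequence $(v_n)_n$ is bounded, and each of its limit points $v'$ satisfies $[X,o,v',\mu]=\xi$, and so $a(o,v')=a(o,v)$. By continuity, $a(o,v_n)\to a(o,v)$. As the points $v_n$ were arbitrary, the averages converge to $a(o,v)$ as well.
\end{proof}

\subsection{Proof of the Amenability Theorem}
\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
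Lemma~\ref{lem:basic} and Propositions~\ref{prop:sampling} and~\ref{prop:HF} give the cycles
\begin{gather*}
\text{(R)}\Rightarrow\text{(AM)}\Rightarrow\text{(R)},\qquad
\text{(R)}\Rightarrow\text{(HF2)}\Rightarrow\text{(HF1)}\Rightarrow\text{(R)},\\
\text{(R)}\Rightarrow\text{(HF2)}\Rightarrow\text{(FO2)}\Rightarrow\text{(FO1)}\Rightarrow\text{(HF3)}\Rightarrow\text{(R)}.
\end{gather*}
Finally, (LM) $\Rightarrow$ (R) by Proposition~\ref{prop:LM}, and (AM) $\Rightarrow$ (LM) by Lemma~\ref{lem:medial}.
\end{proof}

\section{The Role of Medial Limits}
\label{sec:medial}

In this section, we show that the hypothesis of Lemma~\ref{lem:medial} cannot simply be dropped, and then, how a change in the definition removes it.

\begin{proposition}
\label{prop:independent}
If ZFC is consistent, then it does not prove \textup{(AM)} $\Rightarrow$ \textup{(LM)}.
\end{proposition}

The proof adapts Larson's argument~\cite{La} that medial limits consistently do not exist. The additional point is that the mean may vary with the space. Below, filters on $\mathbb N=\{0,1,\ldots\}$ are proper and contain all cofinite sets. A filter is \textbf{feeble} if, for some partition of $\mathbb N$ into finite intervals, each of its members meets all but finitely many of the intervals. The following statements hold in the Miller model, in which $\mathrm{non}(\mathrm{null})=\mathfrak u=\aleph_1<\mathfrak g$ (see Sections~9 and~11 of~\cite{Bl}):
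\begin{enumerate}[(a)]
\item The fair coin-tossing space has a non-null subset of cardinality $\aleph_1$.
\item An intersection of $\aleph_1$ non-feeble filters is non-feeble.
\item (Filter dichotomy.) For each non-feeble filter $\mathcal F$, there is a finite-to-one map $h:\mathbb N\to\mathbb N$ such that $\{A:h^{-1}(A)\in\mathcal F\}$ is an ultrafilter.
\end{enumerate}

\begin{proof}
Assume (a)--(c). Choose $\omega$ uniformly in $\{1,2\}^{\mathbb Z}$. Let $X_\omega$ be $\mathbb Z$ with the path metric given by $d(k,k+1)=\omega_k$, the root $0$ and the counting measure. By stationarity, this is unimodular. The uniform distributions on the balls $B_n(x)$ form an approximate mean.

Suppose that there is a local mean, and denote it on $X_\omega$ by $m_\omega$. By (i)--(iii), the numbers $m_\omega(\{k\})$ form a stationary random sequence with sum at most $1$, so they vanish a.s. Let $\Gamma$ be the countable group generated by the flips of single coordinates and by the flip $\tau$ of all coordinates $\omega_n$, $n\geq0$. It preserves the law of $\omega$. So, by~(a), there is a non-null $\Gamma$-invariant set $Y$ of cardinality $\aleph_1$ such that, for all $\omega\in Y$, $m_\omega$ is defined and vanishes on finite sets.

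For $\omega\in Y$, let $\mathcal F_\omega$ be the filter of all $A\subseteq\mathbb N$ with $m_\omega(\{k:|k|\in A\})=1$. It is not feeble. Indeed, given a partition into intervals, there are uncountably many infinite unions of these intervals with pairwise finite intersections. One of them has mean zero, and its complement is in $\mathcal F_\omega$. Apply~(b) and~(c) to $\bigcap_{\omega\in Y}\mathcal F_\omega$. One obtains a map $h$ and a nonprincipal ultrafilter $\mathcal U$ such that
\[
m_\omega(\{k:h(|k|)\in A\})=1_{\{A\in\mathcal U\}},\qquad\forall\omega\in Y,\ \forall A\subseteq\mathbb N.
\]
Let $A(\omega):=\{n\geq0:\omega_n=\omega_{-n-1}\}$. Root-preserving isomorphisms between the spaces $X_\omega$ have the form $k\mapsto\pm k$. So the condition $h(|k|)\in A(\omega)$ depends only on the class of $(X_\omega,0,k)$, and it defines a $\sigma$-compact subset of $\Mss$. By~(iii), the function $\varphi(\omega):=m_\omega(\{k:h(|k|)\in A(\omega)\})$ is measurable.

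On $Y$, one has $\varphi(\omega)=1_{\{A(\omega)\in\mathcal U\}}$. The sets $Y\cap\{\varphi=0\}$ and $Y\cap\{\varphi=1\}$ are exchanged by $\tau$, so both are non-null. Both are invariant under flipping finitely many coordinates, so both have outer measure one by the zero--one law. Hence $\varphi=0$ a.s.\ and $\varphi=1$ a.s., a contradiction.
\end{proof}

\begin{remark}[A Version in ZFC]
Replace (LM) by the following condition: for every countable family $(f_j)_j$ of bounded Borel functions on $\Mss$, there is an assignment $m$ that satisfies~(i) and~(ii), and satisfies~(iii) for this family. Then all seven conditions are equivalent in ZFC.

Indeed, Proposition~\ref{prop:LM} uses~(iii) only for the functions~\eqref{eq:tests}, which do not depend on $m$. Conversely, let $(\lambda_n)_n$ be an approximate mean and rescale so that $|f_j|\leq2^{-j}$. The vectors $u_n:=(\int\lambda_n(\bo,z)f_j(\bo,z)\,d\bmu(z))_j$ are bounded in $L^2(\mathbb P;\ell^2)$. By weak compactness and Mazur's lemma, there are convex combinations $u'_n$ of $\{u_k:k\geq n\}$ that converge in norm, and, along a subsequence, a.s. The same combinations of the $\lambda_k$ form an approximate mean. For it, the formula in Lemma~\ref{lem:medial}, with any nonprincipal ultrafilter limit in place of $L$, gives the required $m$.
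\end{remark}

\begin{thebibliography}{99}

\bibitem{AL} D.~Aldous and R.~Lyons. Processes on unimodular random networks. \textit{Electron. J. Probab.} 12 (2007), 1454--1508.

\bibitem{AS} O.~Angel and Y.~Spinka. Pairwise optimal coupling of multiple random variables. arXiv:1903.00632.

\bibitem{Bl} A.~Blass. Combinatorial cardinal characteristics of the continuum. In \textit{Handbook of Set Theory}, 395--489. Springer, 2010.

\bibitem{BW} J.~Block and S.~Weinberger. Aperiodic tilings, positive scalar curvature, and amenability of spaces. \textit{J. Amer. Math. Soc.} 5 (1992), 907--918.

\bibitem{Br} A.~Z. Broder. On the resemblance and containment of documents. In \textit{Compression and Complexity of Sequences}, 21--29. IEEE, 1997.

\bibitem{BNNW} J.~Brodzki, G.~A. Niblo, P.~W. Nowak and N.~Wright. A homological characterization of topological amenability. \textit{Algebr. Geom. Topol.} 12 (2012).

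\bibitem{CFW} A.~Connes, J.~Feldman and B.~Weiss. An amenable equivalence relation is generated by a single transformation. \textit{Ergodic Theory Dynam. Systems} 1 (1981), 431--450.

\bibitem{Day} M.~M. Day. Amenable semigroups. \textit{Illinois J. Math.} 1 (1957), 509--544.

\bibitem{ET} G.~Elek and \'A.~Tim\'ar. Uniform Borel amenability. arXiv:2408.12565.

\bibitem{Gr} F.~P. Greenleaf. \textit{Invariant Means on Topological Groups and Their Applications}. Van Nostrand, 1969.

\bibitem{Ka} V.~A. Kaimanovich. Amenability, hyperfiniteness, and isoperimetric inequalities. \textit{C. R. Acad. Sci. Paris S\'er. I Math.} 325 (1997), 999--1004.

\bibitem{Ke} A.~S. Kechris. Amenable versus hyperfinite Borel equivalence relations. \textit{J. Symbolic Logic} 58 (1993), 894--907.

\bibitem{KM} A.~S. Kechris and B.~D. Miller. Means on equivalence relations. \textit{Israel J. Math.} 163 (2008), 241--262.

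\bibitem{KhGHP} A.~Khezeli. Metrization of the Gromov--Hausdorff(--Prokhorov) topology for boundedly-compact metric spaces. \textit{Stochastic Process. Appl.} 130 (2020), 3842--3864.

\bibitem{KhFr} A.~Khezeli. A unified framework for generalizing the Gromov--Hausdorff metric. arXiv:1812.03760.

\bibitem{Kh} A.~Khezeli. Unimodular random measured metric spaces and Palm theory on them. arXiv:2304.02863.

\bibitem{KT} J.~Kleinberg and \'E.~Tardos. Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields. \textit{J. ACM} 49 (2002), 616--639.

\bibitem{Kr} J.~Kranz. Topological and measurewise amenability for locally compact groupoids. arXiv:2611.10010.

\bibitem{La} P.~B. Larson. The filter dichotomy and medial limits. \textit{J. Math. Log.} 9 (2009), 159--165.

\bibitem{Ma} A.~Marks. A short proof of the Connes--Feldman--Weiss theorem. Note, \url{https://math.berkeley.edu/~marks/notes/cfw.pdf}.

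\bibitem{Me} P.-A. Meyer. Limites m\'ediales, d'apr\`es Mokobodzki. In \textit{S\'eminaire de Probabilit\'es VII}, Lecture Notes in Math. 321, 198--204. Springer, 1973.

\end{thebibliography}

\end{document}
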